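\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\title{\bf Urysohn spaces and the Bergman property without generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathbb U}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Iso}{{\rm Iso}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\Box$\par\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Rosendal proved that the isometry group of the rational Urysohn space of
diameter $1$ is Bergman and that the isometry group of the complete Urysohn
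space of diameter $1$ has property (OB). We obtain both results from a single
back-and-forth argument, which shows that every sequence in either group is of
the form $a_1^nb_1a_1^{-n}a_2^nb_2a_2^{-n}$. The proof needs neither Solecki's
extension theorem nor ample generics nor Baire category. It also applies to
the random graph, where it answers a question of Hyde, Jonu\v sas, Mitchell
and P\'eresse.\footnotemark
\end{abstract}

\section{Introduction}
\footnotetext{MSC primary 03E15, secondary 20B27, 22F50}

This paper is concerned with two boundedness properties of large groups. The
first was found by G.~M.~Bergman \cite{ber} in the infinite symmetric group,
and the second is its topological counterpart, due to C.~Rosendal \cite{ros}.

\begin{defi}
A group $G$ is {\em Bergman} if every increasing sequence $(W_n)$ of subsets
with union $G$ has a term with $W_n^k=G$ for some $k$. A topological group has
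{\em property (OB)} if all of its separately continuous isometric actions on
metric spaces have bounded orbits.
\end{defi}

Write $\U_1$ for the Urysohn space of diameter $1$ and $\Omega$ for its
countable version with rational distances. Our aim is an elementary proof of
the following result, which is Theorem 1.6 in the arXiv version of \cite{ros}.

\begin{thm}[Rosendal]\label{main}
The group $\Iso(\Omega)$ is Bergman, and $\Iso(\U_1)$ has property (OB).
\end{thm}

It is worth recalling what goes into the known proof. For $\Omega$, one starts
from the theorem of S.~Solecki \cite{sol} that the partial isometries of a
finite metric space extend to isometries of a larger finite space. From this
one deduces that $\Iso(\Omega)$ has ample generics. A category argument of
Kechris and Rosendal \cite{kecros}, which goes back to Hodges, Hodkinson,
Lascar and Shelah \cite{hhls}, then reduces the Bergman property to property
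(OB), and the latter is checked by a computation with stabilisers. The space
$\U_1$ is treated separately, by way of approximately oligomorphic actions.
Hubi\v cka, Kone\v cn\'y and Ne\v set\v ril \cite{hkn} have since given a short
combinatorial proof of Solecki's theorem, which simplifies the first link of
this chain and leaves the others in place.

We shall use none of these steps. Instead we solve a system of equations.

\begin{thm}\label{words}
Let $G$ be $\Iso(\Omega)$ or $\Iso(\U_1)$. For every sequence $(g_n)$ in $G$
there are $a_1,b_1,a_2,b_2\in G$ such that
$$
g_n=a_1^nb_1a_1^{-n}\cdot a_2^nb_2a_2^{-n}\qquad\text{for all }n\in\N.
$$
\end{thm}

Theorem \ref{main} follows in a few lines, and even $\Iso(\U_1)$ comes out
Bergman. To prove Theorem \ref{words}, we let a free group with basis $(c_n)$
act on $\Omega$ as freely as possible and look for isometries $\phi,\psi$ with
$\phi c_n\phi\inv=g_n\psi c_n\psi\inv$. At a finite stage of the construction,
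each side of this equation can be continued by any sufficiently independent
extension. So we choose one extension that is independent enough for both.

Several of the ingredients are known. Prescribed words for arbitrary sequences
were found by F.~Galvin \cite{galvin} for symmetric groups. That they yield the
Bergman property was observed by A.~Kh\'elif \cite{khe} and Y.~de Cornulier
\cite[Appendix]{calfre}. The work closest to ours in this respect is that of
Hyde, Jonu\v sas, Mitchell and P\'eresse \cite{hjmp} on ${\rm Aut}(\Q,<)$.
Their method uses elements with disjoint supports, and they ask whether a
similar result holds for the random graph; see Corollary \ref{random}. The
action of Section \ref{action} is a variant of Kat\v etov's construction
\cite{kat}, close to the one used by Fima, Le Ma\^itre, Melleray and Moon
\cite{flmm} to produce dense subgroups. Writing a single automorphism as a
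product of conjugates by back-and-forth goes back to J.~K.~Truss \cite{truss}
for the random graph, and was done for Urysohn spaces by Tent and Ziegler
\cite{tz1,tz2}, whose notion of independence we use. Passing to a countable
dense subspace is also standard \cite{tz1,sabok,mal}. To our knowledge, what
is new is the simultaneous solution of all the equations, in Section
\ref{conjugates}.

\medskip

The proof of Theorem \ref{main} occupies Sections
\ref{action}--\ref{isometries} and assumes only the amalgamation of finite
metric spaces and the back-and-forth characterisation of Urysohn spaces. In a
final, independent section we record a short proof of the reformulations of
property (OB) given in \cite{ros}. The other examples of that paper are not
considered here.

\section{A free action on the Urysohn space}\label{action}

Fix a {\em distance set} $D$, that is, a countable set with
$\{0,1\}\subseteq D\subseteq[0,1]$ which is closed under
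$(r,r')\mapsto\min(1,r+r')$. A {\em $D$-space} is a metric space with distances
in $D$. A {\em Kat\v etov function} on a finite, possibly empty, $D$-space $A$
is a map $f:A\to D\setminus\{0\}$ with
$$
|f(z)-f(z')|\leq d(z,z')\leq f(z)+f(z')\qquad(z,z'\in A),
$$
and a point $x$ {\em realises} $f$ if $d(x,z)=f(z)$ for all $z\in A$. By
back-and-forth, there is up to isometry at most one countable $D$-space
$\Omega_D$ in which every Kat\v etov function on a finite subset is realised.
It has the {\em extension property}: an isometric embedding of a finite
$D$-space into $\Omega_D$ extends to any larger finite $D$-space. For
$D=\Q\cap[0,1]$ we get $\Omega$. Likewise, $\U_1$ is the complete separable
space of diameter $1$ that realises all $(0,1]$-valued Kat\v etov functions on
its finite subsets.

\begin{defi}
Finite sets $A,B\subseteq\Omega_D$ are {\em independent over}
$C\subseteq A\cap B$ if, for all $x\in A$ and $y\in B$,
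$$
d(x,y)=\min\big(\{1\}\cup\{d(x,z)+d(z,y)\mid z\in C\}\big).
$$
\end{defi}

The same formula defines the usual amalgam of two finite $D$-spaces over a
common subspace. Gluing $F$ to $E$ along $\alpha$ in this way and applying the
extension property over $E$, we obtain:
\begin{itemize}
\item[$(*)$] If $F,E\subseteq\Omega_D$ are finite and $\alpha$ is an isometry
from a subset of $F$ onto a subset of $E$, then $\alpha$ extends to an
isometric embedding $h:F\to\Omega_D$ such that $hF$ and $E$ are independent
over $\ran\alpha$.
\end{itemize}

\begin{lemme}\label{tower}
Let $\Lambda$ be a countable group. There are a free isometric action of
$\Lambda$ on $\Omega_D$, an invariant level function $\lev:\Omega_D\to\N$ and,
for each $x$, a finite set $S(x)$ of points of level less than $\lev x$, such
that $S(\lambda x)=\lambda S(x)$ for $\lambda\in\Lambda$ and the following
hold.\\
(i) If $x\neq y$, $\lev y\leq\lev x$ and $d(x,y)<1$, then
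$d(x,y)=d(x,z)+d(z,y)$ for some $z\in S(x)$.\\
(ii) Every Kat\v etov function on a finite set $A$ is realised by points $x$ of
arbitrarily large level with $S(x)=A$.
\end{lemme}

\pf We build countable $D$-spaces
$\emptyset=M_0\subseteq M_1\subseteq\ldots$ with free isometric
$\Lambda$-actions. To get $M_{k+1}$, add to $M_k$ a new point
$x=(k,\lambda,f)$ for each $\lambda\in\Lambda$ and each Kat\v etov function
$f$ on a finite subset of $M_k$. Put $\lev x=k$ and $S(x)=\dom f$. Join any two
old points by an edge whose length is their distance, join $x$ to each
$z\in S(x)$ by an edge of length $f(z)$, and give $M_{k+1}$ the path metric,
truncated at $1$.

Since $d(z,z')\leq f(z)+f(z')$, a path gains nothing by passing through a new
point. So the metric on $M_k$ is unchanged. The distance from $x$ to an old
point $y$, respectively to another new point $(k,\lambda',f')$, is the
truncation at $1$ of
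$$
\min_{z}\big(f(z)+d(z,y)\big),\qquad\text{respectively}\qquad
\min_{z,z'}\big(f(z)+d(z,z')+f'(z')\big),
$$
where $z\in\dom f$, $z'\in\dom f'$ and $\min\emptyset=\infty$. Thus $M_{k+1}$ is
a $D$-space, $x$ realises $f$, and (i) holds for $x$. The formula
$\mu(k,\lambda,f)=(k,\mu\lambda,f\circ\mu\inv)$ extends the action, which
remains free and isometric. Finally, $\bigcup_kM_k$ satisfies (ii) by
construction and hence is a copy of $\Omega_D$.\pff

Call a finite set $X\subseteq\Omega_D$ {\em closed} if $S(x)\subseteq X$ for
all $x\in X$. Finite unions and $\Lambda$-translates of closed sets are closed.

\begin{lemme}\label{closed}
Any two closed sets $X$ and $Y$ are independent over $X\cap Y$.
\end{lemme}

\pf Given $x\in X$ and $y\in Y$ with $d(x,y)<1$, we need $z\in X\cap Y$ with
$d(x,z)+d(z,y)\leq d(x,y)$. We use induction on $\lev x+\lev y$. If $x=y$, take
$z=x$. Otherwise we may assume by symmetry that $\lev y\leq\lev x$. By (i),
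there is $x'\in S(x)\subseteq X$ with $d(x,y)=d(x,x')+d(x',y)$, and the point
$z$ given by the induction hypothesis for $x',y$ also works for $x,y$.\pff

\section{Products of conjugates}\label{conjugates}

Apply Lemma \ref{tower} to the free group $\Lambda$ on two generators $s,t$,
which we now view as isometries of $\Omega_D$. The elements $c_n=s^nts^{-n}$,
$n\in\N$, freely generate a subgroup $\Gamma$. We call the elements
$c_n^{\pm1}$ {\em letters}. Join each $x\in\Omega_D$ to $cx$ for every letter
$c$. As $\Gamma$ is free and acts freely, this graph is a forest whose
components are the $\Gamma$-orbits, and an oriented edge $(x,cx)$ determines
its letter $c$. From now on, edges and connectedness refer to this forest.

\begin{defi}
A {\em chart} is an isometric embedding $\phi:X\to\Omega_D$, where $X$ is a
closed set that meets each $\Gamma$-orbit in a connected, possibly empty, set.
For a letter $c$, we let $\phi_c$ be the finite partial isometry
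$\phi c\phi\inv$. It sends $\phi(x)$ to $\phi(cx)$ whenever $x,cx\in X$.
\end{defi}

\begin{lemme}\label{extend}
Let $\phi:X\to\Omega_D$ be a chart with range $F$.\\
(a) If $S(x)\subseteq X$ and $\Gamma x\cap X=\emptyset$, then $\phi$ extends to
a chart on $X\cup\{x\}$ without changing any $\phi_c$.\\
(b) If $F'\supseteq F$ is finite, then $\phi$ extends to a chart with range
$F'$ without changing any $\phi_c$.\\
(c) Let $c$ be a letter and $h:F\to\Omega_D$ an isometric embedding extending
$\phi_c$, with $hF$ and $F$ independent over $\ran\phi_c$. Then $\phi$ extends
to a chart $\phi'$ on $X\cup cX$ such that $\phi'_c=h$ and $\phi'_e=\phi_e$ for
all letters $e\neq c^{\pm1}$.
\end{lemme}

\pf (a) The set $X\cup\{x\}$ is closed, and $x$ is its only point in
$\Gamma x$, so no edge is added. Hence any isometric extension of $\phi$ to $x$
will do.

(b) It suffices to add one point $p\notin F$ to the range. By Lemma
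\ref{tower}(ii), the function $z\mapsto d(\phi(z),p)$ on $X$ is realised by a
point $x$ with $S(x)=X$ whose level exceeds all levels in $X$. Then
$\Gamma x\cap X=\emptyset$, so we may proceed as in (a) with $\phi(x)=p$.

(c) Extend $\phi$ by $\phi'(cx)=h\phi(x)$ for $x\in X$. This is consistent on
$X\cap cX$, because $h$ extends $\phi_c$, and $\phi'$ is isometric on each of
$X$ and $cX$. These two sets are independent over $X\cap cX$ by Lemma
\ref{closed}. Their images $F$ and $hF$ are independent over
$\phi(X\cap cX)=\ran\phi_c$. So $\phi'$ is isometric on the closed set
$X\cup cX$.

The edges within $X$, together with the edges $(x,cx)$ for $x\in X$, already
connect the part of $X\cup cX$ lying in any one orbit. Thus $\phi'$ is a chart.
Since a forest has no cycles, there are no other edges within $X\cup cX$, and
this gives the formulas for $\phi'_c$ and $\phi'_e$.\pff

\begin{prop}\label{solve}
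For every sequence $(g_n)$ in $\Iso(\Omega_D)$ there are
$\phi,\psi\in\Iso(\Omega_D)$ such that
$$
\phi c_n\phi\inv=g_n\,\psi c_n\psi\inv\qquad\text{for all }n.
$$
\end{prop}

\pf Put $(u_c,v_c)=(g_n,1)$ if $c=c_n$, and $(u_c,v_c)=(1,g_n\inv)$ if
$c=c_n\inv$. Starting from the empty maps, we enlarge two charts $\phi$ and
$\psi$ while preserving the equalities of partial maps
\begin{equation}\label{match}
\phi_c=u_c\,\psi_c\,v_c\qquad\text{for all letters }c.
\end{equation}
Note that the equalities for $c$ and $c\inv$ are equivalent, and that
extensions of types (a) and (b) do not affect (\ref{match}).

Fix a list in which every pair $(x,c)$ of a point and a letter occurs
infinitely often. At a stage labelled $(x,c)$, write $u=u_c$ and $v=v_c$, and
do three things.
\begin{enumerate}
\item If (a) applies to $x$ and $\phi$, add $x$ to the domain of $\phi$. Do the
same for $\psi$.
\item Choose a finite set $F$ so large that $F\supseteq\ran\phi\cup\{x\}$ and
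$vF\supseteq\ran\psi\cup\{x\}$. Using (b), arrange that $\ran\phi=F$ and
$\ran\psi=vF$.
\item By $(*)$, extend $\phi_c$ to an isometric embedding $h:F\to\Omega_D$ with
$hF$ and $F\cup uvF$ independent over $\ran\phi_c$. Apply (c) to $\phi$ with
$h$, and to $\psi$ with $h'=u\inv hv\inv$.
\end{enumerate}
The last application is legitimate. Indeed, $h'$ is defined on $vF=\ran\psi$
and extends $\psi_c$ by (\ref{match}). Moreover, $hF$ and $uvF$ are independent
over $\ran\phi_c=u(\ran\psi_c)$, so, applying $u\inv$, we see that $h'(vF)$ and
$vF$ are independent over $\ran\psi_c$. After step 3 we have
$\phi_c=h=uh'v=u\psi_cv$, and nothing has changed for letters other than
$c^{\pm1}$. Thus (\ref{match}) is preserved.

Now let $\phi$ and $\psi$ denote the unions of the charts so constructed. They
are isometric, they are onto by step 2, and their domains are
$\Gamma$-invariant by step 3. Suppose that $\dom\phi\neq\Omega_D$, and take
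$x\notin\dom\phi$ of least level. Then $S(x)$ is contained in the domain from
some stage on, while $\Gamma x$ never meets the domain, by invariance. So $x$
would have been added in step 1, a contradiction. The same argument applies to
$\psi$. Hence $\phi,\psi\in\Iso(\Omega_D)$, and (\ref{match}) passes to the
union.\pff

\section{Groups of isometries}\label{isometries}

\noindent{\em Proof of Theorem \ref{words}:} For $G=\Iso(\Omega_D)$, and in
particular for $\Iso(\Omega)$, take $\phi,\psi$ from Proposition \ref{solve}
and put
$$
a_1=\phi s\phi\inv,\qquad b_1=\phi t\phi\inv,\qquad
a_2=\psi s\psi\inv,\qquad b_2=\psi t\inv\psi\inv.
$$

Now let $(g_n)$ be a sequence in $\Iso(\U_1)$, generating the countable group
$H$, and let $X_0\subseteq\U_1$ be countable and dense. Given $X_i$, let $D_i$
be the least distance set containing the distances in $X_i$. Let $X_{i+1}$
consist of $H\cdot X_i$ and one realisation of each $D_i$-valued Kat\v etov
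function on a finite subset of $X_i$. Then $X=\bigcup_iX_i$ is a dense
$H$-invariant copy of $\Omega_D$, where $D=\bigcup_iD_i$. By the first case,
the equations can be solved in $\Iso(X)$. The four solutions extend to
isometries of the completion $\U_1$, and the equations persist by density.\pff

\medskip

\noindent{\em Proof of Theorem \ref{main}:} Let $G$ be either of the two
groups, and let $(W_n)$ be increasing with union $G$. If no power of any $W_n$
equals $G$, choose $g_n\notin W_n^{4n+2}$. By Theorem \ref{words}, each $g_n$
is a product of $4n+2$ factors from the fixed set
$\{a_1^{\pm1},b_1,a_2^{\pm1},b_2\}$. This set lies in $W_n$ for large $n$, a
contradiction. So $G$ is Bergman.

If $G$ acts by isometries on a metric space and $p$ is a point of it, apply
this to $W_n=\{g\mid d(p,gp)\leq n\}$. From $G=W_n^k$ we get $d(p,gp)\leq kn$
for all $g\in G$. Hence $G$ has property (OB).\pff

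\medskip

\noindent{\bf Remark:} For $G=\Iso(\Omega)$ one can always take $k=5$. Indeed,
choose $m_n\geq n$ with $c_n^{\pm1}\in W_{m_n}$. If there were
$g_n\notin W_{m_n}^5$ for every $n$, the identity
$g_n=\phi\cdot c_n\cdot(\phi\inv\psi)\cdot c_n\inv\cdot\psi\inv$ would give a
contradiction for large $n$.

\medskip

For $D=\{0,\frac12,1\}$, the space $\Omega_D$ is the random graph, with edges
the pairs at distance $\frac12$. The first part of the proof of Theorem
\ref{words} therefore answers the question about this graph at the end of the
introduction of \cite{hjmp}.

\begin{cor}\label{random}
Every sequence of automorphisms of the random graph is of the form
$(a_1^nb_1a_1^{-n}a_2^nb_2a_2^{-n})_n$. In particular, every countable set of
automorphisms lies in a $4$-generated subgroup, and there is a universal
sequence over six letters in the sense of \cite{hjmp}.
\end{cor}

\section{Polish groups with property (OB)}

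For completeness, we prove the characterisation that is Theorem 1.4 in the
arXiv version of \cite{ros}. The only change is that a weighted word metric, a
device now standard in the subject \cite[Chapter 2]{rosbook}, replaces the
explicit metrisation lemma used there. We quote two classical facts about a
Polish group $G$ \cite[Section 9]{kec}. By Birkhoff--Kakutani, $G$ has a
compatible left-invariant metric. By Pettis, if $A\subseteq G$ is non-meagre
and has the Baire property, then $A\inv A$ is a neighbourhood of $1$.

\begin{thm}[Rosendal]
For a Polish group $G$, each of the following implies the others.\\
(i) Property (OB) holds for $G$.\\
(ii) Every increasing sequence $(W_n)$ of sets with the Baire property and
union $G$ has a term with $W_n^k=G$ for some $k$.\\
(iii) All compatible left-invariant metrics on $G$ are bounded.\\
(iv) For each open $V\neq\emptyset$ there are a finite set $F$ and a number $k$
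with $G=(V\cup F)^k$.
\end{thm}

\pf (i)$\Rightarrow$(iii): Let $G$ act on itself by left translation.

(iii)$\Rightarrow$(iv): Let $|g|$ be the distance from $g$ to $1$ in some
compatible left-invariant metric. Pick $v\in V$ and $0<\eps\leq1$ with
$B=\{g\mid|g|<\eps\}\subseteq v\inv V$. Let
$F_1\subseteq F_2\subseteq\ldots$ be finite symmetric sets with dense union, so
that $\Sigma=B\cup\bigcup_nF_n$ generates $G$. Give $g\in B$ the weight $|g|$,
and give any other $g\in\Sigma$ the weight $|g|+\min\{n\mid g\in F_n\}$. Let
$\|g\|$ be the infimum of the total weights of words in $\Sigma$ with product
$g$. Then $\|g\|\geq|g|$, with equality on $B$, so $\|g\inv h\|$ is a compatible
left-invariant metric. By (iii), there is an integer $R$ with $\|g\|<R$ for all
$g$.

Write $g$ as a word of weight less than $R$ with as few factors as possible.
Two consecutive factors have combined weight at least $\eps$, since otherwise
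they could be merged into one element of $B$ at no extra cost. So there are at
most $2R/\eps+1$ factors, all in $B\cup F_R$. Thus (iv) holds with
$F=F_R\cup\{1,v\inv\}$.

(iv)$\Rightarrow$(ii): Some $W_n\cap W_n\inv$ is non-meagre, so $W_n^2$ contains
an open set $V\neq\emptyset$. Take $F$ and $k$ as in (iv), and $m\geq n$ with
$F\cup\{1\}\subseteq W_m$. Then $G=W_m^{2k}$.

(ii)$\Rightarrow$(i): For a separately continuous isometric action, the sets
$W_n=\{g\mid d(p,gp)\leq n\}$ are closed, and $G=W_n^k$ gives $d(p,gp)\leq kn$
for all $g$.\pff

\begin{thebibliography}{99}

\bibitem{ber} Bergman, George M. {\em Generating infinite symmetric groups.}
Bull. London Math. Soc. 38 (2006), 429--440.

\bibitem{calfre} Calegari, Danny \& Freedman, Michael H. {\em Distortion in
transformation groups.} With an appendix by Yves de Cornulier. Geom. Topol. 10
(2006), 267--293.

\bibitem{flmm} Fima, Pierre; Le Ma\^itre, Fran\c cois; Melleray, Julien \&
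Moon, Soyoung {\em Homogeneous actions on Urysohn spaces.} arXiv:1805.02477.

\bibitem{galvin} Galvin, Fred {\em Generating countable sets of permutations.}
J. London Math. Soc. (2) 51 (1995), 230--242.

\bibitem{hhls} Hodges, Wilfrid; Hodkinson, Ian; Lascar, Daniel \& Shelah,
Saharon {\em The small index property for $\omega$-stable $\omega$-categorical
structures and for the random graph.} J. London Math. Soc. (2) 48 (1993),
204--218.

\bibitem{hkn} Hubi\v cka, Jan; Kone\v cn\'y, Mat\v ej \& Ne\v set\v ril,
Jaroslav {\em A combinatorial proof of the extension property for partial
isometries.} arXiv:1807.10976.

\bibitem{hjmp} Hyde, J.; Jonu\v sas, J.; Mitchell, J.~D. \& P\'eresse, Y.
{\em Universal sequences for the order-automorphisms of the rationals.}
arXiv:1401.7823.

\bibitem{kat} Kat\v etov, Miroslav {\em On universal metric spaces.} General
topology and its relations to modern analysis and algebra VI (Prague, 1986),
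Heldermann, Berlin, 1988, 323--330.

\bibitem{kec} Kechris, Alexander S. {\em Classical descriptive set theory.}
Graduate Texts in Mathematics 156, Springer-Verlag, New York, 1995.

\bibitem{kecros} Kechris, Alexander S. \& Rosendal, Christian {\em Turbulence,
amalgamation, and generic automorphisms of homogeneous structures.} Proc.
London Math. Soc. (3) 94 (2007), 302--350.

\bibitem{khe} Kh\'elif, Anatole {\em \`A propos de la propri\'et\'e de
Bergman.} C. R. Math. Acad. Sci. Paris 342 (2006), 377--380.

\bibitem{mal} Malicki, Maciej {\em Consequences of the existence of ample
generics and automorphism groups of homogeneous metric structures.}
arXiv:1405.1532.

\bibitem{ros} Rosendal, Christian {\em A topological version of the Bergman
property.} Forum Math. 21 (2009), 299--332; arXiv:math/0509670.

\bibitem{rosbook} Rosendal, Christian {\em Coarse geometry of topological
groups.} Cambridge Tracts in Mathematics 223, Cambridge University Press, 2021.

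\bibitem{sabok} Sabok, Marcin {\em Automatic continuity for isometry groups.}
arXiv:1312.5141.

\bibitem{sol} Solecki, S\l awomir {\em Extending partial isometries.} Israel J.
Math. 150 (2005), 315--331.

\bibitem{tz1} Tent, Katrin \& Ziegler, Martin {\em On the isometry group of the
Urysohn space.} arXiv:1109.3811.

\bibitem{tz2} Tent, Katrin \& Ziegler, Martin {\em The isometry group of the
bounded Urysohn space is simple.} arXiv:1211.5982.

\bibitem{truss} Truss, John K. {\em The group of the countable universal
graph.} Math. Proc. Cambridge Philos. Soc. 98 (1985), 213--245.

\end{thebibliography}
\end{document}
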